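# The local equivariant cohomology of spaces of connections and metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreiro Pérez attached a closed gauge-equivariant form $C^\#_{f,\beta}$ on the space of connections to each invariant polynomial $f$ and each closed form $\beta$ on the base. We prove the converse. For any connected Lie group, these forms give all local equivariant cohomology classes of positive degree, and in degrees at least two they satisfy only the obvious relations. This is a special case of a theorem that also covers disconnected groups, nonlinear matter fields, and metrics with the action of diffeomorphisms. For compact connected groups we determine exactly which local classes vanish topologically and which topological classes are local.

## 1. Introduction

Let $M$ be a closed, connected, oriented manifold of dimension $n\ge1$, and let $\pi\colon P\to M$ be a principal $G$-bundle. Let $C(P)\to M$ be the bundle of connections, let $\mathcal A=\Gamma(C(P))$, and let $\mathbb F$ be the curvature of the canonical connection $\mathbb A$ over $C(P)$. Write $I^G=\bigoplus_k I_k^G$ for the invariant polynomials, with $I_k^G$ in degree $2k$. Cohomology has real coefficients.

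### 1.1 Previous results

For $f\in I_k^G$ and a closed form $\beta\in\Omega^r(M)$, put
$$C^\#_{f,\beta}(X)=\int_M f(\mathbb F-X)\wedge\beta,\qquad X\in\Omega^0(M,\operatorname{ad}P).$$
Here $\mathbb F$ is pulled back to $M\times\mathcal A$. The main results of [F1], Theorems 16 and 17, say that this is a closed $\operatorname{Gau}P$-equivariant extension of the form $C_{f,\beta}=C^\#_{f,\beta}(0)$, and that it induces the Atiyah–Singer class $\mu_f([\beta])$ of [AS] on the based quotient $\mathcal A/\operatorname{Gau}^0P$.

These forms are *local*: they are integrals over $M$ of expressions involving finitely many derivatives of their arguments. The cohomology $H_{\mathcal G,\mathrm{loc}}$ of local equivariant forms was introduced in [F2] to study anomalies. The closest results on it that I know are the following.

* Using work of Anderson and Pohjanpelto [AP], the paper [F2] identifies the cohomology of local *invariant* forms with the invariant cohomology of the jet bundle. It then uses Gelfand–Fuks cohomology to show that certain characteristic classes are nonzero. This gives cancellation criteria for gravitational and mixed anomalies, which live in degree two.
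* For metrics, [F3] shows that the first local invariant cohomology is generated by differentials of Chern–Simons actions, and that the second depends only on $n$.
* In topological Yang–Mills theory, [DMPW] and [BCGLP] recover Witten's observables from algebraic versions of the equivariant complex. The classification in [BCGLP] concerns polynomials in the fields and their exterior derivatives, in unspecified dimension, and does not involve the topology of $M$ or $P$.
* Freed and Hopkins [FH] show that the Chern–Weil forms are the only forms attached to connections naturally under all smooth maps. Local forms on a fixed bundle need not have this naturality.

We compute the local equivariant cohomology on a fixed bundle in every degree $q\ge2$, allowing arbitrary smooth dependence on jets. To my knowledge this has not been done before.

### 1.2 New results

**Theorem 1.** *Let $G$ be any connected Lie group. The map*
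$$\kappa\colon\bigoplus_{2k+r=n+q}I_k^G\otimes H^r(M)\longrightarrow H^q_{\operatorname{Gau}P,\mathrm{loc}}(\mathcal A),\qquad f\otimes[\beta]\mapsto[C^\#_{f,\beta}],$$
*is an isomorphism for $q\ge2$ and is surjective for $q=1$.*

The group need not be compact or reductive. When $k+r>n$, the ordinary form $C_{f,\beta}$ is identically zero, since $\mathbb F$ vanishes on pairs of vertical vectors. So invariant forms cannot detect these classes, although the theorem shows that they are nonzero whenever $f\otimes[\beta]\neq0$.

Theorem 1 is a special case of a result covering two situations. Below, $\operatorname{Fr}^+M$ is the oriented frame bundle, and $\operatorname{Aut}^+P$ consists of the automorphisms that preserve the orientation of $M$.

| Case | $\mathcal G$ | $K$ | $R$ | $L$ |
|---|---|---|---|---|
| I | $\operatorname{Gau}P$ | $G$ | $P$ | $\operatorname{ad}P$ |
| II | $\operatorname{Aut}^+P$ | $SO(n)\times G$ | $\operatorname{Fr}^+M\times_MP$ | $TP/G$ |

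Let $Y$ be a connected manifold with a right $K$-action, and put
$$E=C(P)\times_M\big((R\times Y)/K\big),\qquad \mathcal F=\Gamma(E).$$
We assume $\mathcal F\ne\emptyset$. A *field* $\phi\in\mathcal F$ consists of a connection $A$, a Riemannian metric $g$ (in Case II only), and a $K$-equivariant map $\varphi\colon R_\phi\to Y$. Here $R_\phi\subset R$ is $P$ in Case I and $SO(M,g)\times_MP$ in Case II.

Set
$$N=(R/\mathcal G)\times Y.$$
This is a $K$-manifold (see §2.1). For connected $G$, it is $M\times Y$ in Case I and $Y$ in Case II. Write $H_K(N)$ for the cohomology of its Cartan complex.

**Theorem 2.** *In both cases, for every Lie group $G$, the integrated Chern–Weil map*
$$\kappa\colon H_K^{n+q}(N)\longrightarrow H^q_{\mathcal G,\mathrm{loc}}(\mathcal F)$$
*of §2.3 is an isomorphism for $q\ge2$ and is surjective for $q=1$.*

For example, if $G$ is connected and $q\geq2$, then
$$H^q_{\operatorname{Aut}^+P,\mathrm{loc}}(\operatorname{Met}M\times\mathcal A)\cong I^{SO(n)\times G}_{(n+q)/2},$$
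where the right side is zero for odd $n+q$. So every such class is of generalized Miller–Morita–Mumford type: it is the fibre integral of a unique characteristic polynomial.

Our last result sharpens the comparison with the Atiyah–Singer classes. Let $G$ be compact and connected. Write
$$I^G=H^*(BG)=\mathbb R[f_1,\dots,f_l],$$
with $f_i$ a rational class of degree $2d_i$. Let $\mathcal B$ be either $B\operatorname{Gau}P$ (the *free case*) or $\mathcal A/\operatorname{Gau}^0P$ (the *based case*). The universal bundle $\mathcal Q\to M\times\mathcal B$ defines
$$\mu\colon I^G\otimes H^*(M)\to H^*(\mathcal B),\qquad \mu(f\otimes\beta)=\int_Mf(\mathcal Q)\,\beta .$$

Put $c_i=f_i(P)\in H^{2d_i}(M)$. Every element of $I^G\otimes H^*(M)$ has a unique expansion
$$\Phi=\sum_{\nu\in\mathbb N^l}\Phi_\nu\prod_i(f_i-c_i)^{\nu_i},\qquad\Phi_\nu\in H^*(M).$$
Define
$$V_i=\bigoplus_{0\le r<2d_i}H^r(M)\quad\text{(free case)},\qquad V_i=\bigoplus_{0<r<2d_i}H^r(M)\quad\text{(based case)}.$$
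Let $V^\nu$ be the span of the cup products having $\nu_i$ factors from $V_i$ for each $i$. Put $|\nu|=\sum_i\nu_id_i$.

**Theorem 3.** *Let $G$ be compact and connected.*

1. *$\mu(\Phi)=0$ if and only if $\int_M\Phi_\nu\,v=0$ for all $\nu$ and all $v\in V^\nu$.*
2. *The image of $\mu$ in $H^q(\mathcal B)$ has dimension $\sum_\nu\dim\big(V^\nu\cap H^{2|\nu|-q}(M)\big)$.*
3. *For $q=1$, the kernel of $\kappa$ equals the kernel of $\mu$ in the free case, and*
$$H^1_{\operatorname{Gau}P,\mathrm{loc}}(\mathcal A)\cong H^1(B\operatorname{Gau}P).$$

By Theorem 1, parts (1) and (2) give the kernel and rank of the comparison map
$$\mu\kappa^{-1}\colon H^q_{\operatorname{Gau}P,\mathrm{loc}}(\mathcal A)\to H^q(\mathcal B),\qquad q\ge2.$$
In the based case this is the map used in [F1], by Theorem 17 there.

The proof of Theorem 2 has three steps. Section 3 passes to the jet bundle, extending the covariant homotopy operators of [AP] to the Lie algebra variables. Section 4 retracts the jet bundle onto the jets of flat fields, using normal coordinates and radial gauge. Section 5 is a Koszul computation modelled on the descent isomorphism $H_\Gamma(\Gamma\times_KY)\cong H_K(Y)$ of [DV].

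## 2. Definitions

### 2.1 Actions and local forms

Identify $\operatorname{Lie}\mathcal G=\Gamma(L)$ with the $G$-invariant vector fields on $P$, which are required to be vertical in Case I. They are complete, and their flows lie in $\mathcal G$. Write $X_S$ for the vector field induced by $X$ on a $\mathcal G$-space $S$.

In Case I these flows act transitively on each component of each fibre of $P$. Hence $R/\mathcal G$ is the quotient of the covering $P/G_0\to M$ by a group of deck transformations, where $G_0$ is the identity component. It is therefore a covering of $M$. In Case II the flows act transitively on each component of $R$, so $R/\mathcal G$ is discrete. In both cases $\mathfrak k=\operatorname{Lie}K$ acts trivially on $R/\mathcal G$.

The Cartan complex of $N$ is $\Omega_K(N)=(\operatorname{Sym}\mathfrak k^*\otimes\Omega(N))^K$. Its differential is $(d_K\alpha)(\xi)=(d-\iota_{\xi_N})\alpha(\xi)$, where $\xi_N$ is the fundamental field of the right action.

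A *local equivariant form of type $(j,p)$* on $\mathcal F$ is a $\mathcal G$-invariant polynomial map $\omega\colon\Gamma(L)\to\Omega^j(\mathcal F)$, homogeneous of degree $p$, of the form
$$\omega(X)_\phi(v_1,\dots,v_j)=\int_M\lambda_\phi(v_1,\dots,v_j;X,\dots,X).\tag{1}$$
The tangent vectors $v_i$ are sections of $\phi^*VE$, where $VE$ is the vertical tangent bundle. The integrand $\lambda$ is a multilinear differential operator of finite order with values in $\Omega^n(M)$, whose coefficients are smooth functions of a finite jet of $\phi$. Only the integral is assumed invariant, not $\lambda$.

Such a form has degree $j+2p$. With the differential $(D\omega)(X)=(d-\iota_{X_{\mathcal F}})\omega(X)$, these forms make up a complex $\Omega_{\mathcal G,\mathrm{loc}}(\mathcal F)$. Its cohomology is $H_{\mathcal G,\mathrm{loc}}(\mathcal F)$.

### 2.2 Cartan complexes of jet spaces

We use two towers $S=(S_k)$ of finite-dimensional $\mathcal G$-manifolds over $M$. One is $J=(J^kE)$. The other, $Z$, is defined in §4. Put
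$$\mathcal C(S)=\bigoplus_{m,p}\ \varinjlim_{k}\ \Gamma\big(S_k;\operatorname{Sym}^p(J^kL)^*\otimes\Lambda^mT^*S_k\big)^{\mathcal G},$$
with degree $m+2p$ and differential $D=d-\iota_{X_S}$. Thus an element is an invariant polynomial $X\mapsto\omega(X)\in\Omega(S_k)$ whose value above $x\in M$ depends on a finite jet of $X$ at $x$.

Let $\digamma$ denote pullback to $M\times\mathcal F$ followed by integration over $M$. It commutes with $d$, with contraction by $X$, and with $\mathcal G$ [F1, Proposition 12]. This shows that $D$ preserves locality, and it gives a chain map
$$\digamma\colon\mathcal C^{n+q}(J)\to\Omega^q_{\mathcal G,\mathrm{loc}}(\mathcal F).$$

### 2.3 The Chern–Weil map

Consider the principal $K$-bundle
$$\mathcal P=\{(j^1_x\phi,u):u\in(R_\phi)_x\}\longrightarrow J^1E.$$
It has a $\mathcal G$-invariant connection $\theta$, defined as follows. Project a tangent vector at $(j^1_x\phi,u)$ to $T_uR$. In Case I, apply $A$; this gives the pullback of $\mathbb A$. In Case II, apply the pair consisting of $A$ and the skew-symmetric part of the Levi-Civita form of $g$ on $\operatorname{Fr}^+M$. The latter gives the universal Levi-Civita connection used in [F2].

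Let $\Theta$ be the curvature of $\theta$, and put $\Theta_X=\Theta-\theta(X_{\mathcal P})$. Let $h$ be horizontal projection of forms. The map
$$\psi\colon\mathcal P\to N,\qquad(j^1_x\phi,u)\mapsto(\mathcal Gu,\varphi(u)),$$
is $\mathcal G$-invariant and $K$-equivariant. Define
$$\operatorname{cw}\colon\Omega_K(N)\to\mathcal C(J),\qquad\operatorname{cw}(\alpha)(X)=h\big((\psi^*\alpha)(\Theta_X)\big).$$
The right side is $K$-basic, so it descends to $J^1E$.

**Lemma 4.** *The map $\operatorname{cw}$ is a chain map.*

*Proof.* This is Cartan's classical argument, with $\delta=d-\iota_{X_{\mathcal P}}$ in place of $d$. Choose a basis of $\mathfrak k$, with corresponding contractions $\iota_a$. Then $h=\prod_a(1-\theta^a\iota_a)$ is an algebra homomorphism that kills each $\theta^a$.

We have $h\delta\theta=\Theta_X$. The Bianchi identity and $L_{X_{\mathcal P}}\theta=0$ give $h\delta\Theta_X=0$. Since $h\delta$ kills terms with at least two factors $\theta^a$, every form $\gamma$ satisfies
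$$h\delta h\gamma=h\Big(\delta\gamma-\sum_a\Theta_X^a\,\iota_a\gamma\Big).$$
Take $\gamma=(\psi^*\alpha)(\Theta_X)$. Then $h\gamma$ is basic, and so is $\delta h\gamma$. The left side is therefore $(D\operatorname{cw}\alpha)(X)$. Since $\psi_*X_{\mathcal P}=0$, the right side is $\operatorname{cw}(d_K\alpha)(X)$. ∎

We define $\kappa$ to be the map induced by $\digamma\circ\operatorname{cw}$.

## 3. Reduction to the jet bundle

Forms on the infinite jet bundle split by horizontal degree $r$ and contact degree $j$, and $d=d_H+d_V$. The splitting is $\mathcal G$-invariant, so $\mathcal C(J)=\bigoplus\mathcal C^{r,j,p}$.

After polarization, an element of $\mathcal C^{r,j,p}$ is an invariant multilinear differential operator
$$\lambda_\phi(v_1,\dots,v_j;X_1,\dots,X_p)\in\Omega^r(M)$$
with coefficients as in (1), alternating in the $v_i$ and symmetric in the $X_i$. Up to sign, $d_H$ is the exterior derivative of $M$ applied to its value. The map $\digamma$ is zero for $r<n$ and is $\int_M$ for $r=n$.

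Every germ of a section of $E$ is the germ of a global section. Indeed, the fibre of $E$ is connected, so over a small ball a local section is homotopic to a fixed global one, and we can interpolate between them on an annulus. Hence an operator that vanishes on all global arguments is zero.

**Lemma 5.** *If $j+p\ge1$, the following sequence is exact:*
$$0\to\mathcal C^{0,j,p}\xrightarrow{d_H}\cdots\xrightarrow{d_H}\mathcal C^{n,j,p}\xrightarrow{\digamma}\Omega^{j,p}_{\mathcal G,\mathrm{loc}}(\mathcal F)\to0 .$$

*Proof.* Symmetrization and alternation commute with $d$, with integration and with $\mathcal G$. We may therefore ignore the symmetry conditions. Single out one of the $j+p$ arguments and call it $w$. It is a section of $W=\phi^*VE$ or of $W=L$.

Let $\lambda$ be an operator with values in $\Omega^r(M)$, not necessarily invariant, of order at most $m$ in $w$. Its principal symbol $\sigma_m\lambda$ is an operator in the remaining arguments, with values in
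$$\operatorname{Hom}(W,\operatorname{Sym}^mTM\otimes\Lambda^rT^*M).$$
Regard $\operatorname{Sym}TM$ as polynomials in a covector $\zeta$, and put
$$\partial=\sum_i\zeta_i\,dx^i\wedge,\qquad\partial^*=\sum_i\frac{\partial}{\partial\zeta_i}\,\iota_{\partial/\partial x^i}.$$
These operators are independent of coordinates. They satisfy
$$\sigma_{m+1}(d\lambda)=\partial\sigma_m\lambda,\qquad\partial\partial^*+\partial^*\partial=m+n-r.\tag{2}$$

Let $\nabla$ be the Levi-Civita connection of a fixed auxiliary metric in Case I, and of $g$ in Case II. For a symbol $\sigma$ of degree $m$, define
$$\operatorname{Op}(\sigma)(w)=\nabla_{i_1}\cdots\nabla_{i_m}\big(\sigma(w)^{i_1\dots i_m}\big).$$
This is an iterated divergence of a tensor field, so no connection on $W$ is needed. The operator $\operatorname{Op}(\sigma)$ has principal symbol $\sigma$, and $\operatorname{Op}$ commutes with $\mathcal G$.

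Suppose that $m+n-r>0$ and $\partial\sigma_m\lambda=0$. Put
$$\eta=\frac{\operatorname{Op}(\partial^*\sigma_m\lambda)}{m+n-r},$$
which is zero if $m=0$ or $r=0$. By (2), $\lambda-d\eta$ has order less than $m$ in $w$; if $m=0$, this means that it vanishes. If $\lambda$ is invariant, so is $\eta$.

If $r<n$ and $d\lambda=0$, we can repeat this step until nothing remains. This proves exactness at $\mathcal C^{r,j,p}$ for $r<n$.

If $r=n$, the condition $\partial\sigma_m\lambda=0$ is automatic. Repeating the step gives
$$\lambda=\lambda_0+d\eta,$$
where $\lambda_0$ has order zero in $w$, and $\eta$ is invariant if $\lambda$ is. By the fundamental lemma of the calculus of variations, an operator of order zero in $w$ is determined by its integral.

So if $\lambda$ is invariant and $\int_M\lambda=0$, then $\lambda_0=0$. This proves exactness at $\mathcal C^{n,j,p}$. If only $\int_M\lambda$ is assumed invariant, then every $\mathcal G$-translate of $\lambda_0$ has order zero in $w$ and has the same integral as $\lambda_0$. Hence $\lambda_0$ is invariant, which proves that $\digamma$ is onto. ∎

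**Proposition 6.** *The map $\digamma\colon H^{n+q}(\mathcal C(J))\to H^q_{\mathcal G,\mathrm{loc}}(\mathcal F)$ is bijective for $q\ge2$ and surjective for $q=1$.*

*Proof.* Call $j+2p$ the vertical degree. The operator $d_H$ preserves it, and $d_V$ raises it by one. Contraction with $X_J$ raises $p$ by one and lowers either $j$ or $r$ by one, so it raises the vertical degree by one or two.

The terms of positive vertical degree thus form a subcomplex $\mathcal C_+$. By Lemma 5, $\digamma$ maps it onto the truncated complex $\Omega^{\ge1}_{\mathcal G,\mathrm{loc}}(\mathcal F)$.

The kernel of this map is acyclic. To see this, let $\omega$ be a cocycle in the kernel. Its component of lowest vertical degree is killed by $d_H$ and by $\digamma$. By Lemma 5 that component is $d_H\eta$, where $\eta$ has the same vertical degree and has horizontal degree less than $n$. So $\eta$ lies in the kernel, and $\omega-D\eta$ starts in higher vertical degree than $\omega$. The process terminates because the vertical degree is bounded by the total degree.

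It follows that $H^{n+q}(\mathcal C_+)$ is $H^q_{\mathcal G,\mathrm{loc}}(\mathcal F)$ for $q\ge2$, and is the space of closed local equivariant $1$-forms for $q=1$. Finally, $\mathcal C_+$ and $\mathcal C(J)$ agree in all degrees greater than $n$. ∎

## 4. Retraction onto flat jets

A *trivialization at $x$* means the following.

* In Case I, it is a germ $s$ at $x$ of a section of $P$.
* In Case II, it is a germ $s\colon(\mathbb R^n,0)\to P$ such that $\pi s$ is an orientation-preserving diffeomorphism germ onto $(M,x)$.

A trivialization determines a local section $\hat s$ of $R$. In Case I, $\hat s=s$. In Case II, $\hat s(\pi s(v))=(d(\pi s)_v,s(v))$.

The group $\mathcal G$ acts on trivializations by composition. The group $K$ acts on the right: by translation in Case I, and by $(s\cdot(a,\gamma))(v)=s(av)\gamma$ in Case II. The two actions commute.

For $k\ge2$, let $B_k$ be the manifold of $k$-jets of trivializations, at all points of $M$. The map $B_k\to R$, $j^ks\mapsto\hat s(x)$, is equivariant for both groups and has connected fibres. In particular $K$ acts freely and properly on $B_k$. Set
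$$Z_k=(B_k\times Y)/K.$$

A trivialization $s$ and a point $y\in Y$ determine a germ of a *flat field*: the image of $s$ is horizontal for $A$, the frame in $\hat s$ is orthonormal for $g$ (in Case II), and $\varphi\circ\hat s\equiv y$. This germ depends only on the $K$-orbit of $(s,y)$. Taking jets gives compatible $\mathcal G$-equivariant maps over $M$,
$$\epsilon\colon Z_{k+1}\to J^kE.$$

**Proposition 7.** *The map $\epsilon^*\colon\mathcal C(J)\to\mathcal C(Z)$ is a homotopy equivalence.*

*Proof.* Let $\phi$ be a germ of a field at $x$, and choose $u\in(R_\phi)_x$. Use the exponential map of the auxiliary metric in Case I, and of $g$ in Case II. Parallel transport of the $P$-component of $u$ along the geodesics from $x$ gives a local section $\tau$ of $P$.

Put $s=\tau$ in Case I. In Case II put $s=\tau\circ\exp_x\circ\, e$, where $e\colon\mathbb R^n\to T_xM$ is the frame component of $u$. In both cases $\hat s(x)=u$, and $s$ depends $K$-equivariantly on $u$.

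Taylor expansion of the geodesic and parallel transport equations shows that $j^ks$ is a smooth function of $(j^k_x\phi,u)$. We obtain compatible smooth equivariant maps
$$\rho\colon J^kE\to Z_k,\qquad j^k_x\phi\mapsto[j^ks,\varphi(u)].$$
For the flat field defined by a trivialization $s'$, the construction with $u=\hat s'(x)$ returns $s'$. So $\rho\epsilon$ is the projection $Z_{k+1}\to Z_k$, and $\epsilon^*\rho^*=\mathrm{id}$.

For the other composite, put $m_t(\exp_xv)=\exp_x(tv)$ for $0\le t\le1$. The section $\hat s$ trivializes $(R\times Y)/K$ near $x$. The component of $\phi$ in this bundle then becomes a map $\chi$ into the standard fibre. Define a germ $\phi^t$, in the same trivializations, by
$$\tau^*A^t=m_t^*\tau^*A,\qquad\chi^t=\chi\circ m_t.$$
Changing $u$ translates $\tau$ and $\hat s$ by constant group elements, so $\phi^t$ does not depend on $u$. We have $\phi^1=\phi$, and $\phi^0$ is the flat field of $(s,\varphi(u))$.

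Taking jets gives compatible smooth equivariant homotopies
$$\mathsf H\colon[0,1]\times J^{k+1}E\to J^kE,\qquad(t,j_x^{k+1}\phi)\mapsto j_x^k\phi^t,$$
from $\epsilon\rho$ to the projection. They cover the identity of $M$. Hence the operator
$$\omega(X)\longmapsto\int_0^1\iota_{\partial_t}\mathsf H^*\omega(X)\,dt$$
preserves locality in $X$. By equivariance, it preserves invariance and anticommutes with $\iota_{X_J}$. The usual homotopy formula shows that it is a chain homotopy between $\rho^*\epsilon^*$ and the identity of $\mathcal C(J)$. ∎

## 5. The cohomology of flat jets

**Proposition 8.** *The map $\epsilon^*\operatorname{cw}\colon\Omega_K(N)\to\mathcal C(Z)$ induces an isomorphism in cohomology.*

*Proof.* **Step 1: orbits.** Let $b=j^ks\in B_k$ lie over $x$. The vector $X_{B_k}(b)$ is the $k$-jet of the variation $X\circ s$. Therefore $j^k_xX\mapsto X_{B_k}(b)$ is an isomorphism
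$$J^k_xL\xrightarrow{\ \cong\ }\mathfrak o_b,\tag{3}$$
where $\mathfrak o_b=\ker(T_bB_k\to T_xM)$ in Case I and $\mathfrak o_b=T_bB_k$ in Case II.

So the $\mathcal G$-orbits are unions of components of fibres of $B_k\to M$ in Case I, and unions of components of $B_k$ in Case II. Since $B_k\to R$ has connected fibres, the orbits are exactly the fibres of $B_k\to R/\mathcal G$.

The choice $u=\hat s(x)$ identifies the pullback of $\mathcal P$ to $Z_k$ with $B_k\times Y$. Under this identification, $\psi$ is the projection
$$\psi\colon B_k\times Y\to(R/\mathcal G)\times Y=N.$$
It is a surjective submersion whose fibres are the $\mathcal G$-orbits.

**Step 2: splittings.** The connection $\theta$ does not involve $\varphi$, so on $B_k\times Y$ it is pulled back from a connection on $B_k\to B_k/K$. The space $\mathfrak o_b$ contains the tangent space $\mathfrak k$ to the $K$-orbit. Put $\mathfrak m_b=\mathfrak o_b\cap\ker\theta$. Then (3) gives
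$$J^k_xL=\mathfrak m_b\oplus\mathfrak k.\tag{4}$$
We use as coordinates of $j^k_xX$ its component $w\in\mathfrak m_b$ and the element $\xi=-\theta(X_{B_k}(b))\in\mathfrak k$.

In Case I, let $\Pi\subset T_bB_k$ be the tangent plane to the section $x'\mapsto j^k_{x'}s$. It depends on $j^{k+1}_xs$ and is complementary to $\mathfrak o_b$. It lies in $\ker\theta$, because $s$ is parallel for its own flat connection. In Case II, put $\Pi=0$.

In both cases the horizontal space of $B_k\times Y$ at $(b,y)$ is $\mathfrak m_b\oplus\Pi\oplus T_yY$. The map $\psi_*$ kills $\mathfrak m_b$ and maps $\Pi\oplus T_yY$ isomorphically onto the tangent space of $N$. Hence
$$T_{[b,y]}Z_k=\mathfrak m_b\oplus T_{\psi(b,y)}N.\tag{5}$$

Equations (4) and (5) are splittings of vector bundles over $B_{k+1}\times Y$. They are $(\mathcal G\times K)$-equivariant and compatible with the projections of the tower.

The vector induced by $X$ on $B_k\times Y$ is $(w-\xi_{B_k},0)$. Its horizontal part is $(w,\xi_Y)$. So in terms of (5),
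$$X_{Z_k}=(w,\xi_N).\tag{6}$$

**Step 3: the contraction differential.** By (4) and (5), $\mathcal C(Z)$ is the direct limit of the spaces of $(\mathcal G\times K)$-invariant sections over $B_{k+1}\times Y$ of
$$(\operatorname{Sym}\mathfrak m^*\otimes\Lambda\mathfrak m^*)\otimes(\operatorname{Sym}\mathfrak k^*\otimes\Lambda\,\psi^*T^*N).$$
Let $\iota$ be contraction with $X_Z$. By (6), it is the sum of two operators. On the first factor it is the Koszul differential, sending $\Lambda^1\mathfrak m^*$ identically to $\operatorname{Sym}^1\mathfrak m^*$. On the second it is $\iota_{\xi_N}$.

Let $\iota'$ be the fibrewise odd derivation that sends $\operatorname{Sym}^1\mathfrak m^*$ identically to $\Lambda^1\mathfrak m^*$ and kills all other generators. It is equivariant and compatible with the limit, so it acts on $\mathcal C(Z)$. Checking on generators shows that $\iota\iota'+\iota'\iota$ multiplies each term by its number of factors from $\mathfrak m^*$.

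Therefore the terms with no such factor form a subcomplex of $(\mathcal C(Z),\iota)$ with an acyclic complement. This subcomplex consists of the invariant sections of $\operatorname{Sym}\mathfrak k^*\otimes\Lambda\,\psi^*T^*N$. By Step 1, these are exactly the pullbacks of elements of $\Omega_K(N)$. We have shown that
$$(\Omega_K(N),\iota_{\xi_N})\to(\mathcal C(Z),\iota),\qquad\alpha\mapsto\Big(X\mapsto h\big((\psi^*\alpha)(-\theta(X_{B_k}))\big)\Big),\tag{7}$$
induces an isomorphism in cohomology.

**Step 4: the full differential.** In both complexes, give weight $m+p$ to a term of form degree $m$ and polynomial degree $p$. Contraction preserves the weight, and $d$ raises it by one. The decreasing filtration by weight is finite in each total degree.

Replacing a variable $\xi$ by $-\theta(X_{B_k})$ preserves the weight, while replacing it by $\Theta$ raises the weight by one. So $\epsilon^*\operatorname{cw}$ is a filtered chain map whose associated graded map is (7). It is an isomorphism on the first pages of the two spectral sequences, and hence in cohomology. ∎

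**Proof of Theorems 1 and 2.** By Propositions 7 and 8, $\operatorname{cw}$ induces an isomorphism $H_K(N)\cong H(\mathcal C(J))$. Proposition 6 now gives Theorem 2.

For Theorem 1, take Case I with $G$ connected and $Y$ a point. Then $N=M$ with the trivial action, so $\Omega_K(N)=I^G\otimes\Omega(M)$ with differential $1\otimes d$. By construction, $\digamma\operatorname{cw}(f\otimes\beta)=C^\#_{f,\beta}$. ∎

## 6. Proof of Theorem 3

We use three standard facts.

* The space $\mathcal B$ is weakly equivalent to the component determined by $P$ in the space of free, respectively based, maps $M\to BG$. The evaluation map classifies $\mathcal Q$. See [AB, Proposition 2.4] and [DK, Proposition 5.1.4].
* For maps from a finite connected complex to a nilpotent space, rationalizing the target rationalizes each component of the free or based mapping space [HMR, Theorem II.3.11].
* Each component of $\operatorname{Map}(M,K(\mathbb Q,m))$ is weakly equivalent to $\prod_{0\le r<m}K(H^r(M;\mathbb Q),m-r)$. The fundamental classes of the factors are the Künneth components of the evaluation class. For based maps the factor $r=0$ is omitted [T].

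The space $BG$ is simply connected, and $(f_i)\colon BG\to\prod_iK(\mathbb Q,2d_i)$ is a rationalization. Choose a homogeneous basis $(e_{i,a})_a$ of each $V_i$. The three facts give the well-known description
$$f_i(\mathcal Q)=c_i+z_i,\qquad z_i=\sum_ae_{i,a}\otimes x_{i,a},$$
in which $H^*(\mathcal B)$ is the free graded-commutative algebra on the $x_{i,a}$. Thus
$$\mu(\Phi)=\sum_\nu\int_M\Phi_\nu\,z_1^{\nu_1}\cdots z_l^{\nu_l}.\tag{8}$$

**Part (1).** The $\nu$-th summand in (8) has polynomial degree $\nu_i$ in the variables $(x_{i,a})_a$. So different summands cannot cancel.

The elements $e_{i,a}\otimes x_{i,a}$ have even degree, so they commute. By the multinomial theorem, $z_1^{\nu_1}\cdots z_l^{\nu_l}$ is a sum, with nonzero coefficients, of terms $e^{\mathbf m}\otimes x^{\mathbf m}$. Here $x^{\mathbf m}$ runs over the monomials of multidegree $\nu$, and $e^{\mathbf m}$ is the corresponding product of the $e_{i,a}$.

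A monomial $x^{\mathbf m}$ is zero only when it repeats an odd variable. In that case $e^{\mathbf m}=0$ as well, since $e_{i,a}$ and $x_{i,a}$ have the same parity. The remaining $x^{\mathbf m}$ are linearly independent, and the corresponding $e^{\mathbf m}$ span $V^\nu$. Hence the $\nu$-th summand vanishes exactly when $\int_M\Phi_\nu v=0$ for all $v\in V^\nu$.

**Part (2).** If $\Phi$ has degree $n+q$, then $\Phi_\nu$ ranges over $H^{n+q-2|\nu|}(M)$, which is Poincaré dual to $H^{2|\nu|-q}(M)$. By part (1), the $\nu$-th summand has rank $\dim(V^\nu\cap H^{2|\nu|-q}(M))$. The images of the different summands are independent.

**Part (3).** Let $\Phi=\sum_a f^{(a)}\otimes[\beta_a]$ have degree $n+1$. Then $\kappa(\Phi)$ is represented by $\digamma\omega$, where $\omega=\sum_af^{(a)}(\mathbb F)\wedge\beta_a$.

Since $H^{n+1}(C(P))=H^{n+1}(M)=0$, we can write $\omega=d\eta$. The local function $S=\digamma\eta$ is a primitive of $\digamma\omega$. Any other primitive differs from it by a constant, because $\mathcal A$ is connected. So $\kappa(\Phi)=0$ if and only if $S$ is gauge invariant.

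A gauge transformation $\gamma$ determines a loop $\ell_\gamma$ in $B\operatorname{Gau}P$, and every element of $\pi_1(B\operatorname{Gau}P)$ arises in this way. Over this loop, $\mathcal Q$ is the bundle on $M\times S^1$ obtained by gluing with $\gamma$. A path from $A$ to $\gamma A$, constant near its ends, defines a connection on that bundle by pullback of $\mathbb A$. Chern–Weil theory gives
$$S(\gamma A)-S(A)=\pm\langle\mu(\Phi),\ell_\gamma\rangle.$$
Hence $S$ is invariant if and only if $\mu(\Phi)=0$.

Finally, $\kappa$ is onto in degree one by Theorem 1. The map $\mu$ is onto $H^1(B\operatorname{Gau}P)$, because (8) and Poincaré duality show that every generator $x_{i,a}$ lies in its image. ∎

## 7. Consequences

**A converse to the extension theorem.** Let $G$ be connected and $q\ge1$. A local $q$-form on $\mathcal A$ has a closed local equivariant extension if and only if it equals
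$$\sum_aC_{f^{(a)},\beta_a}+d\lambda,$$
with each $\beta_a$ closed and $\lambda$ an invariant local form. Necessity follows by applying Theorem 1 to the extension and setting $X=0$. Conversely, $\sum_aC^\#_{f^{(a)},\beta_a}+D\lambda$ is an extension.

**Uniqueness of the Atiyah–Bott structure.** If $M$ is a surface and $G$ is connected and semisimple, Theorem 1 gives $H^2_{\operatorname{Gau}P,\mathrm{loc}}(\mathcal A)=I_2^G$. So every closed invariant local $2$-form with an equivariant local moment map is, up to a term $D\lambda$, the Atiyah–Bott pair of a unique invariant quadratic form on $\operatorname{Lie}G$.

**Almost all local classes vanish on the based quotient.** Let $G$ be compact, connected and nontrivial. In the based case, $V^\nu=0$ whenever $\sum_i\nu_i>n$. The local classes therefore span only a finite-dimensional subspace of $H^*(\mathcal A/\operatorname{Gau}^0P)$. By Theorem 1, the local equivariant cohomology itself is infinite-dimensional.

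**$SU(2)$ on a four-manifold.** Here $l=1$ and $d_1=2$.

In the free case, $V_1=H^{\le3}(M)$. If $M$ is not a rational homology sphere, then $V^\nu=H^*(M)$ for $\nu\ge2$. The local cohomology then injects into $H^*(B\operatorname{Gau}P)$ in all positive degrees. If $M$ is a rational homology sphere, the kernel has basis $\kappa\big((f_1-c_1)^\nu\big)$, $\nu\ge2$, where $c_1=f_1(P)$ as in §1.2.

In the based case, suppose $M$ is simply connected with $b_2(M)>0$. Then $H^*(\mathcal A/\operatorname{Gau}^0P)$ is the polynomial algebra on Donaldson's degree-two classes $x_a$, indexed by a basis $(e_a)$ of $H^2(M)$. By Theorem 1 and (8), the classes of positive degree that come from local $\operatorname{Gau}P$-equivariant forms are exactly the linear combinations of the $x_a$ and the single quadratic class
$$\sum_{a,b}\Big(\int_Me_ae_b\Big)x_ax_b .$$

## References

[AB] M. F. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. R. Soc. London A 308 (1983), 523–615.

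[AP] I. M. Anderson, J. Pohjanpelto, *On the cohomology of invariant variational bicomplexes*, Acta Appl. Math. 41 (1995), 3–19.

[AS] M. F. Atiyah, I. M. Singer, *Dirac operators coupled to vector potentials*, Proc. Natl. Acad. Sci. USA 81 (1984), 2597–2600.

[BCGLP] J. L. Boldo, C. P. Constantinidis, F. Gieres, M. Lefrançois, O. Piguet, *Observables in topological Yang–Mills theories*, arXiv:hep-th/0303053.

[DK] S. K. Donaldson, P. B. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.

[DMPW] F. Delduc, N. Maggiore, O. Piguet, S. Wolf, *Note on constrained cohomology*, Phys. Lett. B 385 (1996), 132–138.

[DV] M. Duflo, M. Vergne, *Cohomologie équivariante et descente*, Astérisque 215 (1993).

[F1] R. Ferreiro Pérez, *Equivariant characteristic forms on the bundle of connections*, arXiv:math-ph/0307022.

[F2] R. Ferreiro Pérez, *Local anomalies, local equivariant cohomology and the variational bicomplex*, arXiv:math-ph/0607005.

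[F3] R. Ferreiro Pérez, *Locality and universality in gravitational anomaly cancellation*, arXiv:1805.12068.

[FH] D. S. Freed, M. J. Hopkins, *Chern–Weil forms and abstract homotopy theory*, Bull. Amer. Math. Soc. 50 (2013), 431–468.

[HMR] P. Hilton, G. Mislin, J. Roitberg, *Localization of Nilpotent Groups and Spaces*, North-Holland, 1975.

[T] R. Thom, *L'homologie des espaces fonctionnels*, Colloque de topologie algébrique (Louvain, 1956), 1957, 29–39.
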